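\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\mathcal G}
\newcommand{\Nbar}{\overline N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}

\title[The Sharp Shea--Sons Inequality]
{An Elementary Proof of the Sharp Shea--Sons Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2026, Nadi removed a factor $2$ from an inequality of Shea and Sons by
showing that
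\[
 \sum_{a\ne\infty}\delta(a,f)
 \leq\delta(0,f')\bigl(1+k(f)\bigr)+\frac{\rho+1}{\lambda(f)}
\]
for meromorphic functions in the unit disc with finite order $\rho$ and
$\lambda(f)>0$, and that this bound is sharp. That proof rests on the
Gol'dberg--Grinshtein estimate, a Second Main Theorem with sharp error term,
and Tsuji's theorem on the modular function. We give a short proof that
needs none of the three. From Nevanlinna theory it takes only the First Main
Theorem and the convexity of the characteristic, and the extremal function is
$1/\sum_j10^jz^{10^j}$. The same argument gives Nadi's extensions to higher
derivatives, rational targets and Valiron deficiencies, and one family of gap
series shows that all of them are sharp.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A meromorphic function that stays close to a constant on a large part of a
circle tends to have a small derivative there. This note is about the sharp
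quantitative form of that principle in the disc $\D=\{z\in\C:|z|<1\}$.

The symbols $T$, $m$, $N$ and $\Nbar$ have their usual meaning
\cite{Hayman1964}, and the value $\infty$ is suppressed in $m(r,f)$, $N(r,f)$
and $\Nbar(r,f)$. Put $L(r)=\log(1/(1-r))$. With all limits taken as
$r\to1^-$, the growth of $f$ is measured by
\[
 \rho(f)=\limsup\frac{\log^+T(r,f)}{L(r)},\qquad
 \lambda(f)=\liminf\frac{T(r,f)}{L(r)},\qquad
 \alpha(f)=\limsup\frac{T(r,f)}{L(r)},
\]
the first of these being the order. When $T(r,f)$ is eventually positive, set
\[
 \delta(a,f)=\liminf\frac{m(r,a,f)}{T(r,f)},\qquad
 \Delta(a,f)=\limsup\frac{m(r,a,f)}{T(r,f)},\qquad
 k(f)=\limsup\frac{\Nbar(r,f)}{T(r,f)+1}.
\]
We read $1/(+\infty)$ as $0$.

For transcendental entire functions of finite order, the sum of the
deficiencies at finite values is at most $\delta(0,f')$, by a theorem of
Ullrich \cite{Ullrich1929}. Slowly growing functions in the disc require an
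extra term. In 1986, Shea and Sons \cite{SheaSons1986} showed that
\[
 \sum_{a\ne\infty}\delta(a,f)
 \leq\delta(0,f')\bigl(1+k(f)\bigr)+\frac{2(\rho+1)}{\lambda(f)}
\]
when $f$ has finite order $\rho$ and $\lambda(f)>0$. Whether the factor $2$
is needed became Problem~1.40 of \cite{BrannanHayman1989,HaymanLingham2019}.
Nadi settled it in 2026 with the following theorem, and our purpose is to
prove it by simpler means.

\begin{theorem}[{Nadi \cite[Theorem~1.1]{Nadi2026}}]\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every meromorphic function $f$ in $\D$ with finite order $\rho$ and
$0<\lambda(f)\leq+\infty$ satisfies
\begin{equation}\label{eq:main}
 \sum_{a\ne\infty}\delta(a,f)
 \leq\delta(0,f')\bigl(1+k(f)\bigr)+\frac{\rho+1}{\lambda(f)}.
\end{equation}
\item This becomes false if the last term is multiplied by a constant smaller
than $1$.
\end{enumerate}
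\end{theorem}

The proof of (a) in \cite{Nadi2026} bounds $\sum m(r,a,f)$ twice and forms a
convex combination of the two bounds, with a weight depending on $r$. The
lower limit $\delta(0,f')$ may be approached only on a thin set of radii, so
both bounds are established without an exceptional set. They come from the
Gol'dberg--Grinshtein estimate and from a two-radius Second Main Theorem with
sharp error term \cite[Theorems~3.2.2 and~4.2.1]{CherryYe2001}. Part~(b) is
deduced from Tsuji's asymptotic formula for the characteristic of the modular
function \cite[Theorem~XI.29]{Tsuji1959}.

Our main observation is that no estimate valid on every circle is needed. If
$\sigma>\rho+1$ and $d\in[0,1]$ is fixed, then by convexity the quantity
$m(r,0,f')-d\,T(r,f')$ increases by at most $o(1)$ when $r$ moves outward by
at most $(1-r)^\sigma$. This is enough room to find a good circle by
averaging, at a cost of about $\sigma L(r)$. On that circle we integrate a
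single inequality between real numbers. For (b), a gap series replaces the
modular function.

Defect relations for rational targets go back to Frank and Weissenborn
\cite{FrankWeissenborn1986} in the plane, and Ciechanowicz
\cite{Ciechanowicz2016} treated small functions in the disc. Nadi's paper
contains two sharp results of this kind, and our method gives them as well.
Let $V\subset\C(z)$ be a complex vector space of dimension $n\geq1$, and let
$D_V$ be the monic linear differential operator of order $n$ that annihilates
$V$. For $a\in V$, the deficiency $\delta(a,f)$ is formed with
$m(r,a,f)=m(r,0,f-a)$.

\begin{theorem}[{\cite[Theorem~1.2]{Nadi2026}}]\label{thm:rational}
Let $f$ be a meromorphic function in $\D$ with finite order $\rho$ and
$0<\lambda(f)\leq+\infty$, for which $T(r,D_Vf)$ is eventually positive. If
$A\subset V$ is finite, then
\begin{equation}\label{eq:rational}
 \sum_{a\in A}\delta(a,f)
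 \leq\delta(0,D_Vf)\bigl(1+nk(f)\bigr)+\frac{n(\rho+1)}{\lambda(f)}.
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{Nadi2026}}]\label{thm:valiron}
Let $f$ be a meromorphic function in $\D$, of any order, with
$0<\alpha(f)\leq+\infty$, for which $T(r,D_Vf)$ is eventually positive. If
$A\subset V$ is finite, then
\begin{equation}\label{eq:valiron}
 \sum_{a\in A}\delta(a,f)
 \leq\Delta(0,D_Vf)\bigl(1+nk(f)\bigr)+\frac n{\alpha(f)}.
\end{equation}
\end{theorem}

\begin{corollary}[{\cite[Corollaries~1.4 and~1.5]{Nadi2026}}]
\label{cor:derivatives}
For every $n\geq1$, both theorems hold with $f^{(n)}$ in place of $D_Vf$, with
the sum taken over all $a\in\C$, and with no assumption on $T(r,f^{(n)})$.
\end{corollary}

\begin{proof}
Let $V$ consist of the polynomials of degree less than $n$, and let $A$ range
over the finite sets of constants. The positivity of $T(r,f^{(n)})$ is
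checked at the start of Section~\ref{sec:main}.
\end{proof}

Several ingredients are borrowed. The cases $d=0$ and $d=1$ of
Lemma~\ref{lem:comparison} correspond to Nadi's two bounds, and the use of the
nearest target and of a maximum of logarithmic derivatives follows
\cite[Section~3]{Nadi2026}. Lemma~\ref{lem:area} is proved by the area method
of Nevanlinna and Ahlfors \cite{Ahlfors1935}, together with Borel's growth
argument. For one function it also follows from a theorem of Ru and Sibony
\cite[Theorem~5.1]{RuSibony2020}, applied with the weight $(1-r)^{-\sigma}$.
Gap series with one dominant term on selected circles are a classical source
of examples; see, for instance, Kennedy \cite{Kennedy1964}.

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}.
Sections~\ref{sec:rational} and~\ref{sec:valiron} adapt it to
Theorems~\ref{thm:rational} and~\ref{thm:valiron}.
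Appendix~\ref{sec:examples} shows that these two bounds are attained for
every $V$, and that \eqref{eq:main} and \eqref{eq:rational} are attained for
every order $\rho$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We write $\mean{\varphi}_r$ for the mean of $\varphi$ on $|z|=r$. Estimates
refer to radii tending to $1$, and implied constants do not depend on the
radius. We use two facts from \cite[Chapter~1]{Hayman1964}. The
characteristic $T(r,g)$ is nondecreasing and convex in $\log r$, and for
$g\not\equiv0$ the First Main Theorem holds in the form
\begin{equation}\label{eq:FMT}
 m(r,0,g)+N(r,0,g)=T(r,g)-\log|c(g)|,
\end{equation}
where $c(g)$ is the leading Laurent coefficient of $g$ at the origin.

The hypotheses of each theorem give $T(r,f)\to\infty$. Then $T(r,f^{(n)})$ is
eventually positive, so the deficiencies of $f^{(n)}$ are defined. To see
this, let $G=z^sf^{(n)}$, where $s\geq0$ is the pole order of $f^{(n)}$ at
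$0$. If $T(r,f^{(n)})\leq0$ for all $r$, then $0\leq T(r,G)\leq-s\log r\to0$,
and monotonicity forces $|G|\leq1$. Integration along radii then bounds $f$
in $1/2\leq|z|<1$, so that $T(r,f)$ is bounded.

For $0\leq d\leq1$ and $\sigma>1$, put
\[
 \Phi_d(r,g)=m(r,0,g)-d\,T(r,g),\qquad
 I_r=\bigl[r,\,r+(1-r)^\sigma\bigr].
\]
Note that $L(t)=L(r)+o(1)$ for $t\in I_r$.

\begin{lemma}\label{lem:comparison}
Let $f$ be nonconstant and meromorphic in $\D$, let $A\subset\C$ be finite and
nonempty, and put $u=\min_{a\in A}|f-a|$. For $0\leq d\leq1$,
\begin{equation}\label{eq:comparison}
 \sum_{a\in A}m(r,a,f)
 \leq d\bigl(T(r,f)+\Nbar(r,f)\bigr)+\Phi_d(r,f')
 +\mean{\log^+\frac{|f'|}u}_r+O(1).
\end{equation}
\end{lemma}

\begin{proof}
As a function of $\log x$, the expression $\log^+(1/x)-d\log^+x$ is piecewise
linear with slopes $-1$ and $-d$, both in $[-1,0]$. Hence
\begin{equation}\label{eq:pointwise}
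 \log^+\frac1y-d\log^+y
 \leq\log^+\frac1x-d\log^+x+\log^+\frac xy\qquad(x,y>0).
\end{equation}
If $b\in A$ is nearest to $f(z)$, then $|f(z)-a|\geq|a-b|/2$ for all
$a\in A$. This gives the first of the bounds
\begin{equation}\label{eq:nearest}
 \sum_{a\in A}m(r,a,f)\leq\mean{\log^+\frac1u}_r+O(1),\qquad
 \mean{\log^+u}_r\leq m(r,f)+O(1),
\end{equation}
and the second follows from $u\leq|f|+|a|$ for a fixed $a\in A$. Now average
\eqref{eq:pointwise} with $x=|f'|$ and $y=u$, and substitute
$m(r,f')=T(r,f')-N(r,f)-\Nbar(r,f)$.
\end{proof}

The next lemma supplies a good circle near every given one.

\begin{lemma}\label{lem:area}
Let $\G$ be a finite nonempty family of nonconstant meromorphic functions in
$\D$, and put
\[
 E(t)=\mean{\log^+\max_{g\in\G}\left|\frac{g'}g\right|}_t,\qquad
 T^*(t)=\max\Bigl\{2,\max_{g\in\G}T(t,g)\Bigr\}.
\]
Fix $\sigma>1$ and $\eps>0$. For every $r$ close to $1$ there is $t\in I_r$
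with
\begin{equation}\label{eq:area}
 E(t)\leq(1+\eps)\sigma L(t)+O\bigl(\log T^*(t)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ be area measure, let $\omega(w)=|w|^{-2}(1+|\log|w||)^{-4}$, and set
\[
 J=\sum_{g\in\G}|g'|^2\omega(g),\qquad
 S(t)=1+\int_{|z|<t}J\dd\mu,\qquad
 U(t)=1+\int_0^tS(s)\dd s.
\]
For $w\ne g(0)$, formula \eqref{eq:FMT} applied to $g-w$ gives
\[
 N(t,w,g)\leq T(t,g)+\log^+|w|+\log2-\log|g(0)-w|,
\]
where the last term is replaced by a constant if $g(0)=\infty$. Each term on
the right is integrable over $\C$ against $\omega\dd\mu$. The change of
variable $w=g(z)$ therefore yields
\[
 U(t)\leq2+\sum_{g\in\G}\int_\C N(t,w,g)\,\omega(w)\dd\mu(w)=O(T^*(t)).
\]

The functions $S,U\geq1$ are locally absolutely continuous, with derivatives
$S'(t)=2\pi t\mean J_t$ and $U'=S$. Thus the nonnegative function
$S'/S^{1+\eps}+U'/U^{1+\eps}$ has integral at most $2/\eps$ over $(0,1)$. For
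$r$ close to $1$ its integral over $I_r$ is less than $1$, so at some
$t\in I_r$ its value is at most $1/h$, where $h=(1-r)^\sigma$. At this point
\begin{equation}\label{eq:J}
 \mean J_t\leq S'(t)\leq h^{-1}S(t)^{1+\eps}
 \leq h^{-2-\eps}U(t)^{(1+\eps)^2}.
\end{equation}
Finally, $|g'/g|\leq J^{1/2}(1+|\log|g||)^2$ for each $g\in\G$, so the
concavity of the logarithm gives
\[
 E(t)\leq\frac12\log\bigl(1+\mean J_t\bigr)
 +2\sum_{g\in\G}\log\bigl(1+\mean{|\log|g||}_t\bigr).
\]
Here $\mean{|\log|g||}_t=O(T^*(t))$ by \eqref{eq:FMT}, and \eqref{eq:area}
follows from \eqref{eq:J}.
\end{proof}

Finite order is used only to justify the move from $r$ to $t$.

\begin{lemma}\label{lem:shift}
Let $g\not\equiv0$ be meromorphic in $\D$, of order at most $\rho<\sigma-1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The order of $g'$ is at most $\rho$.
\item For $0\leq d\leq1$, one has $\Phi_d(t,g)\leq\Phi_d(r,g)+o(1)$ uniformly
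in $t\in I_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $g$ is nonconstant. With $t$ given by
Lemma~\ref{lem:area} for $\G=\{g\}$,
\[
 T(r,g')\leq T(t,g')\leq2T(t,g)+E(t)+O(1)=O\bigl(T^*(t)+L(t)\bigr),
\]
and $L(t)=L(r)+o(1)$.

(ii) By \eqref{eq:FMT}, $\Phi_d(r,g)$ differs by a constant from
$(1-d)T(r,g)-N(r,0,g)$. The function $N(r,0,g)$ is nondecreasing. With
$R=(1+r)/2$, convexity gives
\[
 T(t,g)-T(r,g)\leq\frac{\log(t/r)}{\log(R/r)}\bigl(T(R,g)-T(r,g)\bigr).
\]
The fraction is $O((1-R)^{\sigma-1})$ and $\sigma-1>\rho$, so the right side
tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Fix a finite nonempty set $A\subset\C$, and let $\sigma>\rho+1$ and $\eps>0$.
If $\delta(0,f')<1$, take any $d$ with $\delta(0,f')<d<1$. Otherwise take
$d=1$. Then $\Phi_d(r_j,f')$ is bounded above along some sequence
$r_j\to1^-$, by the definition of $\delta(0,f')$ in the first case and by
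\eqref{eq:FMT} in the second.

Choose $t_j\in I_{r_j}$ by Lemma~\ref{lem:area} for $\G=\{f-a:a\in A\}$. For
this family $T^*(t)=T(t,f)+O(1)$, and $E$ is exactly the mean that appears in
\eqref{eq:comparison}. By Lemma~\ref{lem:shift}, $\Phi_d(t_j,f')$ is still
bounded above. Lemma~\ref{lem:comparison} now gives
\[
 \sum_{a\in A}m(t_j,a,f)
 \leq d\bigl(T(t_j,f)+\Nbar(t_j,f)\bigr)+(1+\eps)\sigma L(t_j)
 +O\bigl(\log T(t_j,f)\bigr).
\]
Dividing by $T(t_j,f)\to\infty$, we obtain
\[
 \sum_{a\in A}\delta(a,f)
 \leq d\bigl(1+k(f)\bigr)+\frac{(1+\eps)\sigma}{\lambda(f)}.
\]
Let $\eps\to0$, $\sigma\to\rho+1$ and $d\to\min\{\delta(0,f'),1\}$. Since $A$
was arbitrary, \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
Let
\[
 P(z)=\sum_{i=0}^\infty10^iz^{10^i},\qquad f=\frac1P,\qquad
 r_j=\exp(-10^{-j}).
\]
On $|z|=r_j$, the terms with index $i=j+\ell$ in the series for $10^{-j}P(z)$
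and $10^{-2j}zP'(z)$ have moduli $10^\ell\exp(-10^\ell)$ and
$10^{2\ell}\exp(-10^\ell)$. In each series the modulus for $\ell=0$ is $1/e$,
those for $\ell<0$ add up to less than $1/9$, and those for $\ell>0$ add up to
less than $1/100$. Hence, on these circles,
\[
 |P|\asymp10^j,\qquad|P'|\asymp10^{2j},\qquad|f'|=|P'|/|P|^2\asymp1.
\]
Both $T(r_j,f)=m(r_j,P)+O(1)$ and $L(r_j)$ equal $j\log10+O(1)$. By
monotonicity $T(r,f)=L(r)+O(1)$, so $\rho(f)=0$ and $\lambda(f)=1$. As $f$ has
no zeros, $\delta(0,f)=1$. Moreover $m(r_j,0,f')=O(1)$, whereas
\[
 T(r_j,f')\geq N(r_j,f)+O(1)=T(r_j,f)+O(1)\longrightarrow\infty.
\]
Thus $\delta(0,f')=0$. The left side of \eqref{eq:main} is at least $1$, and
the right side reduces to its last term, which equals $1$.
\end{proof}

\section{Deficiency sums for rational targets}\label{sec:rational}

Write $D=\mathrm d/\mathrm dz$. The operator $D_V$ can be built one dimension
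at a time, starting from the identity for $V=\{0\}$. If $v\in\C(z)\setminus V$
and $y=D_Vv$, then
\[
 D_{V+\C v}=(D-y'/y)D_V,
\]
because a meromorphic function $g$ is annihilated by the right side exactly
when $D_Vg$ is a constant multiple of $y$. Thus the kernel of $D_V$ among
meromorphic functions in $\D$ is $V$. No other monic operator of order $n$
annihilates $V$, since the difference of two would have order less than $n$
and $n$ independent solutions. As $y'/y$ has only simple poles, induction
also shows that
\begin{equation}\label{eq:operator}
 D_V=D^n+\sum_{\ell=0}^{n-1}c_\ell D^\ell,
\end{equation}
where $c_\ell$ is rational and its poles in $\C$ have order at most $n-\ell$.
We shall use the fact that rational functions have bounded characteristic as
$r\to1^-$.

\begin{lemma}\label{lem:rational}
Let $f$ be meromorphic in $\D$ with $T(r,f)\to\infty$, put $F=D_Vf$, and let
$A\subset V$ be finite and nonempty. Fix $0\leq d\leq1$, $\sigma>1$ and
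$\eps>0$. For every $r$ close to $1$ there is $t\in I_r$ with
\begin{equation}\label{eq:general}
 \sum_{a\in A}m(t,a,f)
 \leq d\bigl(T(t,f)+n\Nbar(t,f)\bigr)+\Phi_d(t,F)
 +n(1+2\eps)\sigma L(t)+o\bigl(T(t,f)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The function $f$ is not rational, so $F\not\equiv0$. Put
$u=\min_{a\in A}|f-a|$. The bounds \eqref{eq:nearest} remain true, because
$m(t,a)$ and $m(t,1/(a-b))$ are bounded for distinct $a,b\in A$. By
\eqref{eq:operator},
\[
 N(t,F)\leq N(t,f)+n\Nbar(t,f)+O(1).
\]
Averaging \eqref{eq:pointwise} with $x=|F|$ and $y=u$ therefore gives
\begin{equation}\label{eq:general-comparison}
 \sum_{a\in A}m(t,a,f)
 \leq d\bigl(T(t,f)+n\Nbar(t,f)\bigr)+\Phi_d(t,F)
 +\mean{\log^+\frac{|F|}u}_t+O(1).
\end{equation}

Choose $t\in I_r$ by Lemma~\ref{lem:area} for the family
$\G=\{(f-a)^{(\ell)}:a\in A,\ 0\leq\ell<n\}$. Let
$Y=\max\{1,\max_{g\in\G}|g'/g|\}$, so that $E(t)=\mean{\log Y}_t$ and
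\begin{equation}\label{eq:chain}
 |(f-a)^{(\ell)}|\leq|f-a|\,Y^n\qquad(a\in A,\ 0\leq\ell\leq n).
\end{equation}
Since $F=D_V(f-a)$ for every $a\in A$, we have
$|F|\leq(1+\sum|c_\ell|)\,uY^n$. Hence the mean in
\eqref{eq:general-comparison} is at most $nE(t)+O(1)$.

Each $g\in\G$ satisfies $N(t,g)\leq nN(t,f)+O(1)$, so \eqref{eq:chain} also
gives $T^*(t)=O(T(t,f)+E(t))$. The error term in \eqref{eq:area} is therefore
$o(T(t,f)+E(t))$. Absorbing $o(E(t))$ on the left, we obtain
$E(t)\leq(1+2\eps)\sigma L(t)+o(T(t,f))$, which proves \eqref{eq:general}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
We may assume that $A$ is nonempty. By Lemma~\ref{lem:shift}(i) and
\eqref{eq:operator}, $F=D_Vf$ has order at most $\rho$. Let $\sigma>\rho+1$,
and choose $d$ and $r_j$ as in the proof of Theorem~\ref{thm:main}(a), with
$F$ in place of $f'$. At the radii $t_j\in I_{r_j}$ given by
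Lemma~\ref{lem:rational}, $\Phi_d(t_j,F)$ is bounded above, by
Lemma~\ref{lem:shift}(ii). Dividing \eqref{eq:general} by $T(t_j,f)$ yields
\[
 \sum_{a\in A}\delta(a,f)
 \leq d\bigl(1+nk(f)\bigr)+\frac{n(1+2\eps)\sigma}{\lambda(f)}.
\]
Let $\eps\to0$, $\sigma\to\rho+1$ and $d\to\min\{\delta(0,F),1\}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:valiron}}\label{sec:valiron}

Lemma~\ref{lem:rational} makes no assumption on the order, so finite and
infinite $\alpha(f)$ can be treated together.

\begin{proof}[Proof of Theorem~\ref{thm:valiron}]
Let $A$ be nonempty and put $F=D_Vf$. If $\Delta(0,F)<1$, take any $d$ with
$\Delta(0,F)<d<1$, and otherwise take $d=1$. This time $\Phi_d(t,F)$ is
bounded above for all $t$ close to $1$. Choose $r_j\to1^-$ with
$L(r_j)/T(r_j,f)\to1/\alpha(f)$. Fix any $\sigma>1$ and $\eps>0$, and take
$t_j\in I_{r_j}$ from Lemma~\ref{lem:rational}. Since $L(t_j)=L(r_j)+o(1)$ and
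$T(t_j,f)\geq T(r_j,f)$, division of \eqref{eq:general} by $T(t_j,f)$ gives
\[
 \sum_{a\in A}\delta(a,f)
 \leq d\bigl(1+nk(f)\bigr)+\frac{n(1+2\eps)\sigma}{\alpha(f)}.
\]
Let $\eps\to0$, $\sigma\to1$ and $d\to\min\{\Delta(0,F),1\}$.
\end{proof}

\appendix

\section{Equality for every order and every kernel}\label{sec:examples}

Nadi's further extremal functions have the form $a+P^{-M}$, where $P$ comes
from one of two kinds of infinite product, the first modelled on a
construction of Miles \cite{Miles1992}. We keep this form, and we control the
lower terms of $D_V$ by the pole orders in \eqref{eq:operator}, as in
\cite[Appendix~A]{Nadi2026}. Taking $P$ to be a gap series covers all cases at
once. We estimate $D_Vf$ on one sequence of circles only, so no compactness
argument is required.

\begin{proposition}\label{prop:examples}
Let $V\subset\C(z)$ have dimension $n\geq1$. Given $a\in V$, an integer
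$M\geq1$, and real numbers $\rho\geq0$ and $\Lambda>n(\rho+1)$, some
meromorphic function $f$ in $\D$ satisfies
\[
 \rho(f)=\rho,\quad\lambda(f)=\Lambda,\quad k(f)=\frac1M,\quad
 \delta(a,f)=1,\quad
 \delta(0,D_Vf)=\frac{1-n(\rho+1)/\Lambda}{1+n/M}.
\]
If $\rho=0$, then also $\alpha(f)=\Lambda$ and
$\Delta(0,D_Vf)=\delta(0,D_Vf)$.
\end{proposition}

With $A=\{a\}$ this gives equality in \eqref{eq:rational}, and in
\eqref{eq:valiron} when $\rho=0$, with both terms on the right positive. So
neither term can be reduced, and $\rho+1$ cannot be replaced by a smaller
function of $\rho$. The choice $a=0$ and $D_V=D^n$ gives the same conclusions
for \eqref{eq:main} and for Corollary~\ref{cor:derivatives}.

\begin{proof}
Put $b=\Lambda/M$, and let $K\geq\max\{8b,10\}$ be a constant to be fixed
below. Starting from $s_1=1$, define
\[
 \nu_j=\bigl\lceil Ks_j^{-\rho-1}\bigr\rceil,\qquad
 s_{j+1}^{-b}=s_j^{-b}e^{\nu_js_j+K},\qquad
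 r_j=e^{-s_j},\qquad
 p_j(z)=s_j^{-b}(z/r_j)^{\nu_j}.
\]
Then $K\leq Ks_j^{-\rho}\leq\nu_js_j\leq(K+1)s_j^{-\rho}$ and
$s_{j+1}\leq s_j/4$.

Suppose that $|z|\leq e^{-s_j/2}$. For $i<j$,
\[
 |p_i(z)|\leq s_i^{-b}e^{\nu_is_i}=e^{-K}s_{i+1}^{-b}
 \leq s_j^{-b}e^{-K(j-i)}.
\]
For $i>j$, the ratio $x=s_j/s_i$ is at least $4(i-j)$, and
\[
 |p_i(z)|\leq s_i^{-b}e^{-\nu_is_j/4}\leq s_j^{-b}x^be^{-Kx/4}
 \leq s_j^{-b}e^{-Kx/8}\leq s_j^{-b}e^{-K(i-j)/2}.
\]
In particular, $\sum p_i$ converges locally uniformly in $\D$. It has only
countably many critical values, so we may add a constant to obtain a function
$P$ whose zeros are all simple. With $\eta=3/(e^{K/2}-1)<1/40$, we have for
large $j$
\begin{equation}\label{eq:dominant}
 |P(z)-p_j(z)|\leq\eta s_j^{-b}\qquad(|z|\leq e^{-s_j/2}).
\end{equation}
Set $g=P^{-M}$, $f=a+g$ and $F=D_Vf=D_Vg$.

We first determine the growth of $f$. By \eqref{eq:dominant},
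$|P|\asymp s_j^{-b}$ on $|z|=r_j$. Since $L(e^{-s})=\log(1/s)+o(1)$ as
$s\to0$,
\begin{equation}\label{eq:growth}
 T(r_j,P)=bL(r_j)+O(1),\qquad N(r_j,0,P)=bL(r_j)+O(1).
\end{equation}
By Rouch\'e's theorem, $P$ has $\nu_j$ zeros in $|z|<r_j$. Let $r=e^{-s}$ with
$s_{j+1}\leq s\leq s_j$. Then $N(r,0,P)\geq N(r_j,0,P)+\nu_j(s_j-s)$ and
$T(r,P)\leq T(r_{j+1},P)$, so
\[
 b\log\frac1{s_j}+\nu_j(s_j-s)-O(1)\leq T(r,P)
 \leq b\log\frac1{s_j}+\nu_js_j+O(1).
\]
The upper bound gives $\rho(P)\leq\rho$, and the lower bound at $s=s_j/2$
gives $\rho(P)\geq\rho$. The convex function
$s\mapsto b\log(s_j/s)-\nu_j(s_j-s)$ vanishes at $s_j$, and its value at
$s_{j+1}$ is
\[
 K+\nu_js_{j+1}\leq K+\nu_js_je^{-\nu_js_j/b}\leq K+b.
\]
It is therefore at most $K+b$ in between, whence $T(r,P)\geq bL(r)-O(1)$.
Together with \eqref{eq:growth}, this shows that $\lambda(P)=b$. Now
\[
 T(r,f)=MT(r,P)+O(1),\quad\Nbar(r,f)=N(r,0,P)+O(1),\quad m(r,a,f)=MT(r,P).
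\]
These relations, \eqref{eq:FMT} and \eqref{eq:growth} give the stated values
of $\rho(f)$, $\lambda(f)$, $k(f)$ and $\delta(a,f)$.

Next we estimate $F$ on $|z|=r_j$ for large $j$. Until $K$ is fixed, implied
constants depend only on $V$ and $M$. For $|\zeta|\leq1$, the point
$z(1+\zeta/\nu_j)$ lies in the disc of \eqref{eq:dominant}, so
$P(z(1+\zeta/\nu_j))/p_j(z)$ is within $2\eta$ of $e^\zeta$. Hence
$g(z(1+\zeta/\nu_j))/g(z)=e^{-M\zeta}+O(\eta)$, and Cauchy's estimates at
$\zeta=0$ give
\[
 \left(\frac z{\nu_j}\right)^\ell\frac{g^{(\ell)}(z)}{g(z)}
 =(-M)^\ell+O(\eta)\qquad(0\leq\ell\leq n).
\]
The bound on the pole orders in \eqref{eq:operator} gives
$|c_\ell(z)|=O(s_j^{\ell-n})=O(\nu_j^{n-\ell}/K)$ for $\ell<n$. Consequently
\[
 \left(\frac z{\nu_j}\right)^n\frac{F(z)}{g(z)}=(-M)^n+O(\eta+1/K).
\]
Fix $K$ so large that this error is less than $1/2$ in modulus. Then
$|F|\asymp\nu_j^ns_j^\Lambda\asymp s_j^{\Lambda-n(\rho+1)}$ on $|z|=r_j$, and
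this tends to $0$.

Apart from finitely many points, the poles of $F$ are the zeros of $P$, and
each has order $M+n$. Using \eqref{eq:growth}, we find
\[
 m(r_j,0,F)=\bigl(\Lambda-n(\rho+1)\bigr)L(r_j)+O(1),\qquad
 T(r_j,F)=(M+n)bL(r_j)+O(1).
\]
Thus $\delta(0,F)$ is at most the stated value, and
Theorem~\ref{thm:rational} with $A=\{a\}$ gives the opposite inequality.

Finally, let $\rho=0$. Then $L(r_{j+1})-L(r_j)=O(1)$. Each of the
nondecreasing functions $T(r,f)$, $T(r,F)$ and $N(r,0,F)$ is within $O(1)$ of
a constant multiple of $L(r)$ at the radii $r_j$, and hence for all $r$ close
to $1$. Therefore $T(r,f)/L(r)$ and $m(r,0,F)/T(r,F)$ both converge, so that
$\alpha(f)=\lambda(f)$ and $\Delta(0,F)=\delta(0,F)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahlfors1935}
L. V. Ahlfors,
\emph{\"Uber eine Methode in der Theorie der meromorphen Funktionen},
Soc. Sci. Fenn. Comment. Phys.-Math. \textbf{8} (1935), no.~10.

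\bibitem{BrannanHayman1989}
D. A. Brannan and W. K. Hayman,
\emph{Research problems in complex analysis},
Bull. London Math. Soc. \textbf{21} (1989), 1--35.

\bibitem{CherryYe2001}
W. Cherry and Z. Ye,
\emph{Nevanlinna's Theory of Value Distribution},
Springer, Berlin, 2001.

\bibitem{Ciechanowicz2016}
E. Ciechanowicz,
\emph{Defective functions of meromorphic functions in the unit disc},
J. Appl. Anal. \textbf{22} (2016), 15--26.

\bibitem{FrankWeissenborn1986}
G. Frank and G. Weissenborn,
\emph{Rational deficient functions of meromorphic functions},
Bull. London Math. Soc. \textbf{18} (1986), 29--33.

\bibitem{Hayman1964}
W. K. Hayman,
\emph{Meromorphic Functions},
Clarendon Press, Oxford, 1964.

\bibitem{HaymanLingham2019}
W. K. Hayman and E. F. Lingham,
\emph{Research Problems in Function Theory: Fiftieth Anniversary Edition},
Springer, Cham, 2019.

\bibitem{Kennedy1964}
P. B. Kennedy,
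\emph{A problem on bounded analytic functions},
Proc. Amer. Math. Soc. \textbf{15} (1964), no.~2.

\bibitem{Miles1992}
J. Miles,
\emph{A sharp form of the lemma on the logarithmic derivative},
J. London Math. Soc. (2) \textbf{45} (1992), 243--254.

\bibitem{Nadi2026}
S. Nadi,
\emph{Sharp deficiency bounds for meromorphic functions in the unit disc},
preprint, 2026, arXiv:2609.05835.

\bibitem{RuSibony2020}
M. Ru and N. Sibony,
\emph{The Second Main Theorem in the hyperbolic case},
Math. Ann. \textbf{377} (2020), 759--795; numbering as in arXiv:1712.09576.

\bibitem{SheaSons1986}
D. F. Shea and L. R. Sons,
\emph{Value distribution theory for meromorphic functions of slow growth in
the disk},
Houston J. Math. \textbf{12} (1986), 249--266.

\bibitem{Tsuji1959}
M. Tsuji,
\emph{Potential Theory in Modern Function Theory},
Maruzen, Tokyo, 1959.

\bibitem{Ullrich1929}
E. Ullrich,
\emph{\"Uber die Ableitung einer meromorphen Funktion},
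Sitzungsber. Preuss. Akad. Wiss. Phys.-Math. Kl. (1929), 592--608.

\end{thebibliography}
\end{document}
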